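\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\ep}{\epsilon}
\begin{document}

\title{Finite Sums of Cochain Formulas and the Spivak Normal Fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preview}

This paper determines, in every dimension $n\ge 3$, which oriented and Spin bordism invariants can be written as finite sums of cochain formulas. Apart from the Kervaire invariant, they are exactly the invariants that factor through the bordism theory of spherical fibrations.

The formulas have the following shape. Let $M$ be a closed triangulated Spin $n$-manifold with a simplicial map $f$ to a connected space $X$. Brumfiel and Morgan \cite{BM}, building on Gaiotto and Kapustin \cite{GK}, showed that the Spin structure is equivalent to a quadratic function $Q\colon Z^{n-1}(M;\Z/2)\to\frac12\Z/\Z$. Cochains $w\in C^n(X;\R/\Z)$ and $p\in Z^{n-1}(X;\Z/2)$ with $dw=\frac12Sq^2p$ then give a bordism invariant $\int_Mf^*w+Q(f^*p)$. These are the supercohomology invariants of Gu and Wen \cite{GW}. They reach only two rows of the Atiyah-Hirzebruch spectral sequence.

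The natural way to look for more is to add auxiliary fields and sum over them. Let $F\to X$ be a fibration whose fibre has finitely many components and finitely many nonzero homotopy groups, all finite. Take $(w,p)$ on $F$ and form
\begin{equation}\label{sum}
Z(M,f)=\sum_s c(s)\,\exp 2\pi i\Bigl(\int_M s^*w+Q(s^*p)\Bigr).
\end{equation}
Here $s$ runs over the finitely many lifts of $f$ to a minimal model of $F$, and $c(s)$ is a product of positive weights attached to the simplices of $M$. The fields may be non-abelian, may have any degrees, and may be coupled by any cohomology operations.

We call (\ref{sum}) a {\em finite gauge theory of level $1$}. At level $0$ the manifold is only oriented and $p=0$; this is the Dijkgraaf-Witten sum \cite{DW,FHLT}. At level $2$ we allow the three-layer actions of \cite{BM3,KT2,WG}, whose evaluation also involves Arf invariants of dual surfaces. Precise definitions are in \S2.2. A theory {\em computes} an $\R/\Z$-valued character $\chi$ of the bordism group if $Z(M,f)=\exp 2\pi i\chi(M,f)$ for all $(M,f)$.

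Let $BG$ classify stable spherical fibrations. Let $B_r$ be its $(r+1)$-connected cover, so that $B_0=BSG$, and let $MB_r$ be the Thom spectrum. Replacing the normal bundle by the Spivak normal fibration gives maps
$$\Omega^{SO}_n(X)\to\pi_n(X_+\wedge MB_0),\qquad \Omega^{spin}_n(X)\to\pi_n(X_+\wedge MB_r)\quad(r=1,2).$$
We call a character {\em normal} at level $r$ if it vanishes on the kernel of the corresponding map. We will prove the following.

\noindent CLAIM 1.1(O): A character of $\Omega_n^{SO}(X)$ is computed by a finite gauge theory of level $0$ if and only if it is normal.

\noindent CLAIM 1.1(S): Let $r=1$ or $2$. If $n\not\equiv2\pmod 8$, a character $\chi$ of $\Omega_n^{spin}(X)$ is computed by a finite gauge theory of level $r$ if and only if it is normal. If $n\equiv2\pmod8$, it is computed if and only if $\chi$ or $\chi+\kappa$ is normal, where $\kappa$ is the Kervaire invariant of Brown and Peterson. At level $1$, $\kappa$ is not normal.

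There is also a version for twisted structures. Let $V$ be a virtual vector bundle of rank $0$ on $X$, and place the orientation or Spin structure on $\nu_M-f^*V$. In the definition of normal characters, replace $X_+$ by the Thom spectrum $X^V$. Taking a factor $\R P^\infty$ in $X$ gives Pin$^-$ and Pin$^+$ manifolds.

\noindent CLAIM 1.1(P): For any $V$ and any level, every normal character is computed by a finite gauge theory. If $n$ is odd, no other character is. If $n=2k$, the normal characters have index at most $2$ in the group of computed characters. If in addition the universal Wu class $v_{k+1}$ vanishes, the quotient is generated by Brown's Kervaire invariant.

The existence half of these Claims rests on the fact that {\em the Spivak fibration can be made into a finite gauge field}. The first stage of this is familiar. Give fields $a\in Z^{n-2}(M;\Z/2)$ and $b\in Z^2(M;\Z/2)$ the action $\frac12\int(Sq^2a+a\cup b)$. Summing over $a$ forces $b$ to represent the Wu class $v_2$, and the quadratic functions of \cite{BM} describe the trivializations of that class. We carry this through all the stable stems at once. The result concerns {\em normal theories}, defined in \S2.3, whose fields may be twisted by the Spivak fibration and whose action may be any normal bordism invariant. Such theories have no evident local description.

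\noindent CLAIM 1.2: At each level, normal theories and finite gauge theories have exactly the same partition functions.

The converse half of Claim 1.1 is not just the remark that (\ref{sum}) is a homotopy invariant. For example, the signature mod $3$ of an oriented $4$-manifold is a homotopy invariant, and it is not normal. We use a Fourier transform to remove all fields above the middle dimension. Invertibility then removes those below it, and what remains is a Gauss sum.

The answer is concrete in low dimensions. For $n\le7$, a Spin bordism character is computed at level $2$ exactly when it vanishes on all products $N\times K3$, and in that case no auxiliary fields are needed. From dimension $8$ on, auxiliary fields do produce new invariants. We also determine what happens when the action is allowed to depend on the tangent bundle.

Several families of examples were known. Stiefel-Whitney numbers are obtained from Lagrange multiplier fields in \cite{CH,FHH,Sun}, and the signature mod $8$ and the Kervaire invariant are Gauss sums \cite{Mo,Br}. We do not know of an earlier determination of all the invariants that occur.

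Some of the tools are also known. Dualizing the top field of a higher gauge theory goes back at least to Kapustin and Thorngren \cite{KT1}. The duality for $\pi$-finite spectra is due to Freed and Teleman \cite{FT} and Liu \cite{Liu}, and \S3.2 is an affine version of it for families. Johnson-Freyd and Reutter have described in lectures a program of surgery on finite path integrals, leading to Witt groups in the middle dimension; see \cite{JF} for a related part of their work. The plan of Chapter 4 is in that spirit, and we claim no priority for it. Reutter and Schommer-Pries \cite{RS} study a different question, namely which manifolds are distinguished by such sums when arbitrary invertible theories are allowed as actions.

Our results have three limits. They concern gauge theories, and not all state sums; the Crane-Yetter sums of general modular categories are not covered. The theories of Claim 1.2 are specified by universal constructions, and we do not write out their cochains. In Claim 1.1(P) we do not decide in every case whether the index is $1$ or $2$.

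\subsection{Organization of the Sections of the Paper}

The next section fixes notation. Chapter 2 defines the two kinds of theories. Chapter 3 proves the duality formula and deduces Claim 1.2. Chapter 4 reduces a theory that computes a character to one with a single field, of degree $n/2$. This settles odd dimensions. Chapter 5 analyzes the remaining Gauss sum and completes the proof of Claim 1.1. Chapter 6 gives consequences.

\subsection{Families of Spectra and Manifolds}

We write $\ep(t)=e^{2\pi it}$, and $\eu(M)$ for the Euler characteristic. A {\em character} is a homomorphism to the discrete group $\R/\Z$, and $\hat A$ is the group of characters of $A$. Characters of a subgroup always extend. Spaces of lifts, and fibres, are taken in the homotopical sense.

A {\em family} $L$ over a space $W$ is a parametrized spectrum \cite{MS}. We write $W^L$ for its homotopy colimit and $\Gamma(W;L)$ for its spectrum of sections. A stable spherical fibration $\gamma$ of rank $0$ is a family whose fibre is the sphere spectrum $\Sp$, and $W^\gamma$ is its Thom spectrum. The Brown-Comenetz dual $IL$ has $\pi_{-j}IL=(\pi_jL)^{\wedge}$. Thus a character of $\pi_n(W^L)$ is the same as a homotopy class of sections of $\Sigma^nIL$.

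If $M$ is a closed $n$-manifold with normal fibration $\nu$, Atiyah duality \cite{At,MS} is an equivalence, natural in the family $L$,
\begin{equation}\label{atiyah}
\Gamma(M;L)\simeq\Sigma^{-n}M^{L\wedge\nu}.
\end{equation}
It takes the unit section of $\Sp$ to the Pontrjagin-Thom class $\rho_M\in\pi_n(M^\nu)$.

Throughout, fix $n\ge3$, a level $r\in\{0,1,2\}$, a connected space $X$, and $V$. Put $R=\tau_{\le r}\Sp$. The space $B=B_r$ is the fibre of $BGL_1\Sp\to BGL_1R$, so it classifies $R$-oriented spherical fibrations. Put $Y=X\times B$, and let $\gamma$ be the sum of $V$ and the universal fibration over $B$. The orientation is a map of families $\gamma\to V\wedge R$.

A {\em manifold} is a closed smooth $n$-manifold $M$ with a map $f\colon M\to X$ and an orientation ($r=0$) or a Spin structure ($r=1,2$) on $\nu-f^*V$. We take $M$ connected and extend partition functions multiplicatively. The structure determines a map
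$$y_M=(f,\beta_M)\colon M\to Y,\qquad y_M^*\gamma=\nu.$$
For $r=2$ this uses the fact that $BSpin$ is $3$-connected. Let $[M]_R\in\pi_n(M^{V\wedge R})$ be the image of $\rho_M$. Let $\Omega_n(X)$ be the bordism group of manifolds, and let $\mathcal K(X)$ be the kernel of
$$\Omega_n(X)\to\pi_n(Y^\gamma)=\pi_n(X^V\wedge MB),\qquad M\mapsto (y_M)_*\rho_M.$$
The normal characters are those that vanish on $\mathcal K(X)$. Equivalently, they are the restrictions of characters of $\pi_n(Y^\gamma)$.

\section{Finite Gauge Theories and Normal Theories}

\subsection{Integration over $\pi$-Finite Spaces}

A space or spectrum is {\em $\pi$-finite} if it has finitely many components and finitely many nonzero homotopy groups, all finite. The empty space is allowed. For a function $\phi$ on $\pi_0$ of a $\pi$-finite space $S$, put
$$\int_S\phi=\sum_{[s]\in\pi_0S}\phi(s)\prod_{i\ge1}|\pi_i(S,s)|^{(-1)^i}.$$
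The homotopy exact sequence gives a Fubini formula: for a map $S\to T$ of $\pi$-finite spaces, one may integrate first over the fibres and then over $T$.

For a $\pi$-finite spectrum $E$ put $\#E=\prod_{i\in\Z}|\pi_iE|^{(-1)^i}$. This is multiplicative in cofibre sequences. Hence, by induction on cells, a family $E$ with $\pi$-finite fibres over a connected $n$-manifold satisfies
\begin{equation}\label{euler}
\#(\Sigma^{-n}M^E)=(\#E)^{\eu(M)}.
\end{equation}
The shift has no effect because $\eu(M)=0$ for odd $n$.

\subsection{Definition of Finite Gauge Theories}

A {\em finite gauge theory} consists of a fibration $F\to X$ with $\pi$-finite fibre $\Phi$, a character $a$ of $\pi_n(F^{V\wedge R})$ called the action, and a locally constant function $\lambda>0$ on $F$. Its partition function is the integral over the space of lifts $s$ of $f$,
\begin{equation}\label{gauge}
Z(M)=\int_s\lambda(s)^{\eu(M)}\,\ep\bigl(a(s_*[M]_R)\bigr).
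\end{equation}

This is a finite sum on any ordered triangulation. Take $F\to X$ to be a minimal fibration and $f$ simplicial, and add the simplices of $M$ one at a time. By minimality, the extensions of a lift over a $j$-simplex correspond bijectively to the components of the space of extensions. Each component has homotopy groups $\pi_{i+j}\Phi$. So Fubini turns (\ref{gauge}) into a sum over simplicial lifts, with the weight
$$\lambda^{(-1)^j}\prod_{i\ge1}|\pi_{i+j}\Phi|^{(-1)^i}$$
on each $j$-simplex.

Suppose $V=0$. At level $0$ an action is a class in $H^n(F;\R/\Z)$. At level $1$, $IR$ is the two-stage spectrum of \cite[\S6.1]{BM}. An action is then a pair $(w,p)$, and its value is $\int s^*w+Q(s^*p)$ by \cite[\S6.2]{BM}. Thus (\ref{gauge}) is (\ref{sum}). At level $2$, $R=\tau_{\le2}MSpin$, and $IR$ represents three-layer supercohomology.

\subsection{Definition of Normal Theories}

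A {\em normal theory} consists of a fibration $F\to Y$ with $\pi$-finite fibre, a character $\alpha$ of $\pi_n(F^\gamma)$, and a locally constant function $\lambda>0$ on $F$. Its partition function is the integral over lifts $s$ of $y_M$,
$$Z(M)=\int_s\lambda(s)^{\eu(M)}\,\ep\bigl(\alpha(s_*\rho_M)\bigr).$$

A finite gauge theory gives a normal theory with the same partition function. Pull it back to $Y$ and use the map $\gamma\to V\wedge R$. The normal theories with $F=Y$ and $\lambda=1$ compute exactly the normal characters.

The {\em product} of two theories is formed by taking the fibre product, adding the actions and multiplying the weights. Its partition function is the product of the two. Negating the action conjugates $Z$. So the computed characters form a group.

\section{The Spivak Fibration as a Gauge Field}

\subsection{A Finite Fourier Transform}

\noindent RESULT 3.1: Let $E\to L\to D$ be a cofibre sequence of spectra with $E$ $\pi$-finite. Let $d\in\Omega^\infty D$ and $\alpha\in\Omega^\infty IL$. Let $\Lambda$ be the space of lifts of $d$ to $\Omega^\infty L$, and let $\Lambda'$ be the space of lifts of $\alpha$ to $\Omega^\infty ID$. Then
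$$\int_{c\in\Lambda}\ep(\alpha(c))=\#E\int_{\beta\in\Lambda'}\ep(\beta(d)).$$

To prove this, consider the two conditions $\partial d=0\in\pi_{-1}E$ and $\alpha|_{\pi_0E}=0$. The space $\Lambda$ is nonempty exactly when the first holds, and it is then a torsor under $\Omega^\infty E$. The space $\Lambda'$ is nonempty exactly when the second holds, and it is then a torsor under $\Omega^\infty\Sigma^{-1}IE$.

Changing $c$ by $x\in\pi_0E$ changes $\alpha(c)$ by $\alpha(x)$. Changing $\beta$ by $\phi\in(\pi_{-1}E)^\wedge$ changes $\beta(d)$ by $\pm\phi(\partial d)$. So if either condition fails, one side is an empty sum and the other is empty or the sum of a nontrivial character. Both sides vanish.

If both conditions hold, then $\alpha(c)=\beta(d)$ for all $c$ and $\beta$, and the two integrands are the same constant. The volume of $\Lambda$ is $\prod_{i\ge0}|\pi_iE|^{(-1)^i}$. The volume of $\Lambda'$ is the inverse of $\prod_{i<0}|\pi_iE|^{(-1)^i}$. Their ratio is $\#E$, which proves the Result.

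\subsection{Duality in Families}

\noindent RESULT 3.2: Let $E\to L\to D$ be a cofibre sequence of families over $W$, where $E$ has $\pi$-finite fibres. Let $\alpha$ be a character of $\pi_n(W^L)$. There are a fibration $W^\vee\to W$, each fibre of which is empty or equivalent to $\Omega^\infty\Sigma^{n-1}IE_w$, and a character $\alpha^\vee$ of $\pi_n((W^\vee)^D)$ with the following property. For every $s\colon M^n\to W$ and $d\in\pi_n(M^{s^*D})$,
$$\int_c\ep(\alpha(s_*c))=(\#E)^{\eu(M)}\int_t\ep(\alpha^\vee(t_*d)).$$
Here $c$ runs over lifts of $d$ to $M^{s^*L}$, and $t$ over lifts of $s$ to $W^\vee$.

Represent $\alpha$ by a section of $\Sigma^nIL$. Let $W^\vee$ be the pullback along this section of the fibrewise map $\Omega^\infty\Sigma^nID\to\Omega^\infty\Sigma^nIL$. Its fibres are as stated. Over $W^\vee$ there is a tautological section of $\Sigma^nID$, and we let $\alpha^\vee$ be the corresponding character.

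A lift $t$ of $s$ is then the same as a lift of $s^*\alpha$ to a section of $\Sigma^nID$ over $M$. Apply Result 3.1 to
$$\Sigma^{-n}M^E\to\Sigma^{-n}M^L\to\Sigma^{-n}M^D$$
and use (\ref{euler}). This gives the formula.

\subsection{Proof of Claim 1.2}

Let $(F,\alpha,\lambda)$ be a normal theory with fibre $\Phi$. We construct a finite gauge theory with the same partition function.

Step 1: We make $B$ finite. For large $m$ put $\Sp'=\tau_{\le m}\Sp$, and let $B'$ be the fibre of $BGL_1\Sp'\to BGL_1R$. This is the Postnikov truncation $\tau_{\le m+1}B$. It is $\pi$-finite, because the positive stable stems are finite.

The classifying space of the self-equivalences of $\Phi$ has vanishing homotopy groups in high degrees. So for large $m$, $F$ is pulled back from a fibration $F'\to X\times B'$, and $F'\to X$ has $\pi$-finite fibre.

Let $\gamma'$ be the smash product of $V$ with the universal rank one $\Sp'$-module over $B'$. For $m\ge n$ we have $\pi_n(F^\gamma)=\pi_n((F')^{\gamma'})$. Thus $\alpha$ and $\lambda$ descend to $F'$. There is a cofibre sequence of families
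\begin{equation}\label{T}
T\to\gamma'\to V\wedge R,
\end{equation}
and the fibre of $T$ is the $\pi$-finite spectrum $\tau_{>r}\Sp'$.

Step 2: For a map $\xi\colon M\to B'$, let $\Lambda(\xi)$ be the space of lifts of $[M]_R$ to the spectrum $M^{(f,\xi)^*\gamma'}$. We claim that the space of all pairs $(\xi,\rho)$ with $\rho\in\Lambda(\xi)$ is contractible. This is a form of the uniqueness of the Spivak fibration \cite{Sp,W2}.

Since $\nu=V\wedge\beta_M$, the duality (\ref{atiyah}) identifies a point of $\Lambda(\xi)$ with a section of $\xi\wedge\beta_M^{-1}$ that lifts the unit section of $R$. That is the same as a map of families of $\Sp'$-modules $\Sp'\wedge\beta_M\to\xi$ compatible with the $R$-orientations. Such a map has degree one on each fibre, so it is an equivalence.

Hence $\Lambda(\xi)$ is the space of paths from $\beta_M$ to $\xi$ in $\mathrm{Map}(M,B')$. The space of all paths starting at $\beta_M$ is contractible, and the constant path corresponds to $\rho_M$.

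Step 3: An integral over a contractible space is evaluation at a point. So Step 2 and Fubini give
$$Z(M)=\int_\xi\ \int_{s\text{ over }(f,\xi)}\lambda(s)^{\eu(M)}\int_{\rho\in\Lambda(\xi)}\ep(\alpha(s_*\rho)).$$
A pair $(\xi,s)$ is just a lift of $f$ to $F'$. Apply Result 3.2 to the innermost integral, with $W=F'$, the sequence (\ref{T}), and $d=[M]_R$. We obtain
$$Z(M)=\int_t(\lambda\cdot\#T)^{\eu(M)}\,\ep\bigl(\alpha^\vee(t_*[M]_R)\bigr),$$
where $t$ runs over lifts of $f$ to $(F')^\vee$. The fibration $(F')^\vee\to X$ has $\pi$-finite fibre, and $\alpha^\vee$ is a character of $\pi_n(((F')^\vee)^{V\wedge R})$. This is a finite gauge theory, and Claim 1.2 is proved.

In particular, every normal character is computed by a finite gauge theory. From now on we may work with normal theories.

\section{Reduction to the Middle Dimension}

\subsection{Dualizing One Field}

Let $K=K(A,j)$, with $A$ finite abelian and $j\ge2$. For $x,y\in A$, let $\langle x,y\rangle\in\pi^s_{2j}(K)$ be the Hopf construction on the map $S^j\times S^j\to K$ that represents $x\times1+1\times y$. It is bilinear, and $\langle y,x\rangle=(-1)^j\langle x,y\rangle$. The fibration $K*K\to\Sigma K\to K(A,j+1)$ and the Freudenthal theorem show that $\pi_i^s(K)=0$ for $j<i<2j$, and that the classes $\langle x,y\rangle$ generate $\pi^s_{2j}(K)$.

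\noindent RESULT 4.1: Let $(F,\alpha,\lambda)$ be a normal theory. Suppose $F\to Y$ factors through a fibration $W\to Y$ with $\pi$-finite fibre, and that $F\to W$ has fibres $K(A,j)$, where $j\ge2$ and $2j\ge n$. If $2j=n$, assume also that $\alpha$ vanishes on the classes $\langle x,y\rangle$ of these fibres. Then there is a normal theory with the same partition function whose total space is a fibration over $W$, with each fibre empty or equivalent to $K(\hat A,n-1-j)$.

The group $A$ may vary with the component of $W$. An Eilenberg-MacLane space of negative degree means a point.

For the proof we linearize the fibres $F_w$. The fibre of $\Sigma^\infty_+F_w\to\Sp$ is equivalent to $\Sigma^\infty K(A,j)$. Push out along the map to its lowest Postnikov stage $E_w=\Sigma^jHA$. This gives a cofibre sequence of families
$$E\to L\to\Sp$$
over $W$, with a map $\Sigma^\infty_+F_w\to L_w$. By the Hurewicz theorem, that map identifies $F_w$ with the fibre of $\Omega^\infty L_w\to\Omega^\infty\Sp$ over $1$.

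The fibre of $\Sigma^\infty_+F_w\to L_w$ is $(2j-1)$-connected, and its $\pi_{2j}$ is generated by the classes $\langle x,y\rangle$. Therefore $\pi_n(F^\gamma)\to\pi_n(W^{L\wedge\gamma})$ is onto. It is injective if $n<2j$, and if $n=2j$ its kernel is generated by the images of the $\langle x,y\rangle$. So in either case $\alpha$ descends to a character of $\pi_n(W^{L\wedge\gamma})$.

Fix a lift $s_0$ of $y_M$ to $W$. The lifts $s$ of $s_0$ to $F$ are the lifts of the unit section of $\Sp$ to $\Gamma(M;s_0^*L)$. By (\ref{atiyah}), these are the lifts $c$ of $\rho_M$ to $M^{L\wedge\nu}$. Naturality of (\ref{atiyah}) gives $\alpha(s_*\rho_M)=\alpha((s_0)_*c)$.

Now apply Result 3.2 to $E\wedge\gamma\to L\wedge\gamma\to\gamma$, with $d=\rho_M$, and integrate over $s_0$. The normal theory $(W^\vee,\alpha^\vee,\lambda\cdot\#E)$ has the required properties.

\subsection{Removing the Upper and Lower Fields}

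Put $k=\lfloor n/2\rfloor$. Suppose the highest nonzero homotopy group of the fibre of a normal theory lies in degree $j>k$. Apply Result 4.1 to the last stage of the relative Postnikov tower. Since $n-1-j<j$, the new fibre has no homotopy in degrees $\ge j$. By repeating this, we replace any normal theory by one with the same partition function whose fibre $\Phi$ has $\pi_i\Phi=0$ for $i>k$.

\noindent RESULT 4.2: If such a theory computes a character, then $\Phi$ is $(n-k-1)$-connected.

The fibre is nonempty because $Z\ne0$. Let $N$ be a connected, stably framed, closed $(n-1)$-manifold. Give $S^1$ its bounding framing, and map $S^1\times N$ to the base point of $X$. This manifold bounds, so $Z(S^1\times N)=1$.

We evaluate the same number from the definition. The framing makes $y_M$ constant, so the lifts are free loops in $S=\mathrm{Map}(N,\Phi)$. For $g\in S$, the action restricts to a function on $\pi_1(S,g)$. This function is a homomorphism, by the pair of pants bordism. The volume of the component of $g$ and the volume of the based loop space at $g$ are inverse to each other. Also $\eu(S^1\times N)=0$. By Fubini, $Z(S^1\times N)$ is therefore the number of components of $S$ on which the homomorphism is zero.

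Take $N=S^j\times S^{m}$, with $m=n-1-j$ and $0<j<n-k$, and use the bounding framings. Then $m\ge k$. It follows that the component of null-homotopic maps in $\mathrm{Map}(S^m,\Phi)$, over each component of $\Phi$, is equivalent to the space of constant maps.

Suppose $g$ factors through $S^j$. Any loop at $g$ is then homotopic to a map that factors through $S^1\times S^j$. It extends over $S^1\times S^j\times D^{m+1}$, and so its action is zero. Thus every free homotopy class of maps $S^j\to\Phi$ contributes a separate component to the count. The count is $1$, so $\pi_j\Phi=0$.

The same argument with $N=S^{n-1}$ and constant maps $g$ shows that $\Phi$ is connected. This proves the Result.

If $n=2k+1$, the fibre is now contractible. So $F\simeq Y$, and the character is normal. This proves all three forms of Claim 1.1 for odd $n$.

\subsection{Middle Theories}

For the rest of this Chapter and the next, $n=2k$ with $k\ge2$. A {\em middle theory} is a normal theory with fibre $K(A,k)$. We have shown that every computed character is computed by a middle theory.

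Since $B$ is simply connected, $A$ is a local system on $X$. It carries the {\em Hessian}
$$b(x,y)=\alpha\langle x,y\rangle\in\R/\Z.$$
This is a $(-1)^k$-symmetric bilinear form. An element of $\pi_1X$ preserves $b$ if it preserves the orientation of $V$, and negates $b$ otherwise. The Hessian of a product of theories is the orthogonal sum of the Hessians. A sub-local system on which $b$ vanishes identically will be called {\em isotropic}.

\noindent RESULT 4.3: Suppose a middle theory with group $A$ computes $\chi$, and $A'\subset A$ is isotropic. Then $\chi$ is computed by a middle theory whose group is a sub-local system of $A/A'$ of order $|A|/|A'|^2$. In particular, if $|A'|^2=|A|$, then $\chi$ is normal.

Let $W\to Y$ be the fibration with fibre $K(A/A',k)$ obtained by reducing the $k$-invariant of $F$ modulo $A'$. Result 4.1 applies to $F\to W$. The fibre $\Phi$ of the new theory is connected, and its only homotopy groups lie in an exact sequence
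$$0\to\pi_k\Phi\to A/A'\to\hat A'\to\pi_{k-1}\Phi\to0.$$
By Result 4.2, $\pi_{k-1}\Phi=0$. This gives the order of $\pi_k\Phi$ and proves the Result.

We call a middle theory {\em reduced} if it has no nonzero isotropic sub-local system. Repeated use of Result 4.3 always leads to a reduced theory. In a reduced theory $b$ is nondegenerate, because its radical is isotropic. Moreover, each primary part $A_p$ is killed by $p$. For if $A_p$ had exponent $p^e$ with $e\ge2$, then $p^{e-1}A_p$ would be isotropic.

\section{The Middle Dimension}

\subsection{Three Gauss Sums}

Let $A$ be a local system of $\Z/p$-vector spaces with a nondegenerate form $b$ as above. Consider a middle theory whose fibration has a section. Suppose its action on lifts is a function $q$ on $H^k=H^k(M;A)$ satisfying
\begin{equation}\label{quad}
q(x+y)=q(x)+q(y)+\int_Mb(x\cup y).
\end{equation}
Poincar\'e duality gives $|H^i(M;A)|=|H^{n-i}(M;A)|$. With $\lambda=|A|^{-(-1)^k/2}$, it follows that
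$$Z(M)=|H^k|^{-1/2}\sum_{x\in H^k}\ep(q(x)).$$
This has absolute value $1$, since the pairing in (\ref{quad}) is nondegenerate. If $M$ bounds, the classes that extend over the null-bordism form a subgroup of order $|H^k|^{1/2}$ on which $q$ vanishes, and so $Z(M)=1$. Thus the theory computes a character. We need three instances.

(i) Let $p$ be odd, and put $q(x)=c\int_Mb(x\cup x)$, where $2c\equiv1\pmod p$. The Hessian is $b$. This action is an ordinary cohomology class, so the character is already defined at level $0$.

(ii) Let $A=\Z/2$ and $K=K(\Z/2,k)$. The Wu class $v_{k+1}\in H^{k+1}(Y;\Z/2)$ is defined by applying the conjugate of $Sq^{k+1}$ to the Thom class of $\gamma$. Brown \cite{Br} proves that $\langle1,1\rangle$ is nonzero in $\pi_{2k}(Y^\gamma\wedge K)$ if $v_{k+1}=0$. In that case choose a character of this group that takes $\langle1,1\rangle$ to $\frac12$, and use it as the action on $Y\times K$. The resulting Gauss sum is Brown's Kervaire invariant $\kappa$.

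If $V=0$, $r\ge1$ and $k\equiv1\pmod4$, then $v_{k+1}=0$. Indeed,
$$Sq^{4i+2}=Sq^2Sq^{4i}+Sq^1Sq^{4i}Sq^1,$$
and $Sq^1$ and $Sq^2$ kill the Thom class. This is the case considered by Brown and Peterson \cite{BP}, and it is the $\kappa$ of Claim 1.1(S). By Result 4.3, a different choice of action changes $\kappa$ only by a normal character.

(iii) Let $A=\Z/2$, let $k$ be even and let $V$ be oriented. Take $q$ to be $\frac14$ of the Pontrjagin square. The Hessian is nonzero, and by Morita's theorem \cite{Mo} the character is $\sigma/8$, where $\sigma$ is the signature. This character is normal, because the signature mod $8$ extends to a homomorphism $\pi_{2k}(MSG)\to\Z/8$; see \cite{BM76} or \cite{Ra}.

We also record the quadratic law for any middle theory with $A=\Z/2$ and $b\ne0$. The fibration is then principal. Fix a lift $s$, and put $a(z)=\alpha((s+z)_*\rho_M)$ for $z\in H^k(M;\Z/2)$. Then
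\begin{equation}\label{law}
a(z+z')-a(z)-a(z')+a(0)=\tfrac12\int_Mz\cup z'.
\end{equation}
Indeed, by the stable splitting of $K\times K$, the left side is obtained by applying the Hopf construction, and then $\alpha$, to $(z\wedge z')_*\rho_M$. This class lies in $\pi_{2k}(M^\nu\wedge K\wedge K)=\Z/2$ and equals $\int z\cup z'$. The generator maps to $\langle1,1\rangle$.

\subsection{Odd Primes}

\noindent RESULT 5.1: The characters in (i) are normal.

A character that is normal at level $0$ pulls back to a normal character at the other levels. So we may take $r=0$.

First we show that every character of order $2$ is normal at level $0$. By Wall's theorem \cite{W1}, $MSO$ localized at $2$ is a sum of suspensions of $H\Z_{(2)}$ and $H\Z/2$. So a class in $\pi_n(X^V\wedge MSO)$ with zero mod $2$ Hurewicz image is divisible by $2$. The map $MSO\to MSG$ is injective in mod $2$ homology, since Stiefel-Whitney classes are defined for spherical fibrations. Hence every element of $\mathcal K(X)$ is divisible by $2$, as required.

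Now the normalized Gauss sum of a nondegenerate quadratic form of rank $t$ over $\Z/p$ is $\pm1$ if $p\equiv1\pmod4$, and $\pm i^t$ if $p\equiv3\pmod4$. In our case Poincar\'e duality gives $t\equiv\eu(M)\dim A\pmod2$. So the character has order at most $2$, unless $p\equiv3\pmod4$ and $\dim A$ is odd.

In that remaining case $b$ cannot be alternating, so $k$ is even. No automorphism of $A$ can negate $b$, because its determinant would be a square root of $-1$. So $V$ is orientable, and $\eu(M)\equiv\sigma(M)\pmod2$. The character then differs from the normal character $\sigma/4$ by one of order at most $2$. This proves the Result.

\subsection{The Prime Two}

\noindent RESULT 5.2: Let $X'\to X$ be a connected covering of odd degree. If $2\chi$ is normal, and the pullback of $\chi$ to $X'$ is normal, then $\chi$ is normal.

The composite of the transfer and the projection, $X^V\to(X')^V\to X^V$, induces multiplication by an odd number in homology. So it is a $2$-local equivalence, and the projection has a $2$-local section. Smashing this section with the two bordism spectra shows that $\mathcal K(X')\to\mathcal K(X)$ is onto after localization at $2$. The restriction of $\chi$ to $\mathcal K(X)$ has order at most $2$, so it factors through that localization. It therefore vanishes.

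\noindent RESULT 5.3: Let $\chi$ be computed. Then $2\chi$ is normal. If $\chi$ is not normal, then on some connected covering $X'\to X$ of odd degree, the sum of $\chi$ and a normal character is computed by a middle theory with $A=\Z/2$ and $b\ne0$.

Step 1: Compute $\chi$ by a reduced middle theory. For an odd prime $p$, take the product with the theory (i) for $(A_p,-b)$. By Result 5.1, this changes $\chi$ by a normal character. The diagonal copy of $A_p$ is isotropic, so Result 4.3 gives a theory whose group has order $|A|/|A_p|$. Reduce it again and repeat. We may thus assume that $A$ is an elementary abelian $2$-group.

Step 2: In the product of this theory with itself, the diagonal is isotropic, because $2b=0$. By Result 4.3, $2\chi$ is normal.

Step 3: The monodromy group of $A$ is finite. Let $X'\to X$ be the covering that corresponds to a Sylow $2$-subgroup. Pull the theory back to $X'$ and reduce it. The new group, which we again call $A$, is a subquotient of the old one. So it is elementary abelian, and its monodromy group is a $2$-group.

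The function $x\mapsto b(x,x)$ is now additive and invariant, with values in $\frac12\Z/\Z$. If $\dim A\ge2$, its kernel is nonzero. A $2$-group acting on that kernel has a nonzero fixed vector, and this vector spans an isotropic sub-local system. Since the theory is reduced, we conclude that $|A|\le2$.

If $A=0$, then $\chi$ is normal by Result 5.2. Otherwise $A=\Z/2$, and $b\ne0$ because the theory is reduced. This proves the Result.

\subsection{Products with $S^d\times S^d$}

It remains to decide when a theory with $A=\Z/2$ can exist for odd $k$. Choose $d$ and a manifold $P$ of dimension $2(k-d)$ as follows.
$$\begin{array}{lll}
r=0,\ k\text{ odd}: & d=1, & P=(\mathbb CP^2)^{(k-1)/2};\\[2pt]
r=1,\ k\equiv1\ (\mathrm{mod}\ 4): & d=1, & P=(\mathbb HP^2)^{(k-1)/4};\\[2pt]
r\ge1,\ k\equiv3\ (\mathrm{mod}\ 4): & d=3, & P=(\mathbb HP^2)^{(k-3)/4}.
\end{array}$$
In each case $P$ has no cohomology in odd degrees, and $H=H^{k-d}(P;\Z/2)$ has odd dimension. Also $2d+1\ge r+2$, so $\pi_{2d+1}B=\pi^s_{2d}$.

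Let $h\in\pi_d^s$ be the Hopf construction on the multiplication $\mu$ of $S^d$. Let $N_0$ be $S^d\times S^d$ with the bounding framing on each factor. Let $N_1$ be the same manifold with each factor framed so as to represent $h$. All maps to $X$ in this section are constant.

\noindent RESULT 5.4: In these three cases, if a middle theory with $A=\Z/2$ and $b\ne0$ computes $\chi$, then $\chi(P\times N_0)=0$ and $\chi(P\times N_1)=\frac12$.

Step 1: Put $M=P\times N_i$. The framing gives a homotopy from $y_M$ to $y_P\circ\mathrm{pr}$. It identifies $\rho_M$ with $\rho_P\wedge\rho_i$, where $\rho_i\in\pi^s_{2d}((S^d\times S^d)_+)$ is the framed fundamental class.

Since $Z(M)\ne0$, there is a lift $s$ of $y_P$ to $F$. The lifts over $M$ are then $s+xt_1+yt_2$, where $x,y\in H$ and $t_1,t_2$ are the generators of the two spheres. Write $a_i(xt_1+yt_2)$ for the action. Then $Z(M)$ is a positive multiple of $\sum_{x,y}\ep(a_i(xt_1+yt_2))$.

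Step 2: Every $\theta\in\pi^s_{2d}$ annihilates $s_*\rho_P$. To see this, choose $\zeta\colon S^{2d+1}\to B$ with Thom spectrum $\Sp\cup_\theta e^{2d+1}$. Adding $\zeta$ to $\beta_P$ extends $y_P$ over $P\times S^{2d+1}$. The obstruction to extending $s$ lies in $H^{k-2d}(P;\Z/2)$, which is zero. So $s_*\rho_P$ factors through $P^\nu\wedge(\Sp\cup_\theta e^{2d+1})$, where $\theta$ annihilates it. In particular $a_i(0)=0$.

Step 3: Let $t$ generate $H^d(S^d;\Z/2)$. For $x\in H$, the lift $s+xt$ over $P\times S^d$ gives a map $P^\nu\wedge S^d_+\to F^\gamma$. Together with $\rho_P$ and $\alpha$, it defines a homomorphism
$$\psi_x\colon\pi^s_{2d}(S^d_+)=\pi^s_{2d}\oplus\pi^s_d\to\R/\Z.$$
By Step 2, $\psi_x$ vanishes on the first summand. For any map $u\colon S^d\times S^d\to S^d$ we have
$$a_i(x\cdot u^*t)=\psi_x(u_*\rho_i).$$

For $i=0$, the component of $u_*\rho_0$ in $\pi_d^s$ is $0$ when $u$ is a projection, and is $\pm h$ when $u=\mu$. So $a_0(xt_1)=a_0(xt_2)=0$, and (\ref{law}) gives
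$$a_0(xt_1+yt_2)=\tfrac12\int_Pxy.$$
Since $\mu^*t=t_1+t_2$, putting $y=x$ shows that $\psi_x(h)=\frac12\int_Px^2$.

For $i=1$, each projection gives the component $\pm h$. Therefore
$$a_1(xt_1+yt_2)=\tfrac12\int_P(x^2+y^2+xy).$$

Step 4: The sum for $i=0$ is $|H|$. Let $v\in H$ be the Wu class, so that $x^2=vx$. Then $x^2+y^2+xy=(x+v)(y+v)+v^2$. Also $\int_Pv^2\equiv\dim H\equiv1\pmod2$. So the sum for $i=1$ is $-|H|$. This proves the Result.

\subsection{Proof of Claim 1.1}

By Claim 1.2, all normal characters are computed, and so is $\kappa$ whenever it is defined. Odd dimensions were settled in \S4.2. Let $n=2k$.

Suppose $\chi_1$ and $\chi_2$ are computed and not normal. Apply Result 5.3 to both. The fibre product of the two coverings has odd degree, so it has a component of odd degree. Over that component, take the product of the two theories with group $\Z/2$. The diagonal is isotropic. By Results 4.3 and 5.2, $\chi_1+\chi_2$ is normal. Hence the normal characters have index at most $2$.

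The same argument applies if $\chi_2$ is any character computed by a middle theory with $A=\Z/2$ and $b\ne0$, whether or not it is normal. So if $\kappa$ is defined and $\chi_1$ is not normal, then $\chi_1+\kappa$ is normal. This proves Claim 1.1(P), and the assertion of Claim 1.1(S) about $\chi+\kappa$.

Now let $V=0$. If $k$ is even, take $\chi_2=\sigma/8$. This is normal, so every computed character is normal.

Suppose that $k$ is odd and $r=0$, or that $k\equiv3\pmod4$ and $r\ge1$. In the first case $P\times N_0$ and $P\times N_1$ are the same oriented manifold. In the second case they are the same Spin manifold, since they are simply connected. Result 5.4 then shows that no middle theory with $A=\Z/2$ and $b\ne0$ computes a character, over $X$ or over any covering of $X$. By Result 5.3, every computed character is normal.

Finally let $r=1$ and $k\equiv1\pmod4$. Result 5.4 gives $\kappa(P\times N_1)=\frac12$. The class of $P\times N_1$ is $\eta^2[P]$. But $\eta^2=0$ in $\pi_2(MB_1)$, because it is the attaching map of the top cell in the Thom spectrum of the generator $S^3\to B_1$. So $\kappa$ is not normal. This completes the proofs of Claims 1.1(O) and 1.1(S).

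\section{Some Consequences}

In this Chapter $V=0$.

\subsection{Low Dimensions}

We have just seen that normal characters at level $1$ vanish on products $N\times T^2$, where the torus has its Lie framing. For example, $S^1\times T^2$ represents the element of order $2$ in $\Omega_3^{spin}(B\Z/2)=\Z/8$. So no character of order $8$ on this group has the form (\ref{sum}), whatever auxiliary fields are used. This explains why the formulas of \cite{BM3} need an ingredient beyond $Q$.

At level $2$ there is a complete answer through dimension $7$.

\noindent RESULT 6.1: Let $3\le n\le7$, and let $\chi$ be a character of $\Omega_n^{spin}(X)$. The following are equivalent.

(a) $\chi$ is computed by a finite gauge theory of level $2$.

(b) $\chi(N\times K3)=0$ for every closed Spin manifold $N^{n-4}\to X$.

(c) $\chi$ is given by a level $2$ action on $X$ itself, with no auxiliary fields.

The space $B_2$ is $3$-connected, with $\pi_4B_2=\pi_3^s$. So $\pi_4(MB_2/\Sp)\to\pi_3^s$ is an isomorphism. Since $\pi_4^s=0$, it follows that $\pi_4(MB_2)=0$. Hence $K3$, and every product $N\times K3$, has zero normal class. By Claim 1.1(S), (a) implies (b).

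The kernel of $\Omega_n^{spin}(X)\to R_n(X)$ is the image of $\pi_n(X_+\wedge\tau_{\ge3}MSpin)$. The only nonzero Spin bordism group in degrees $3$ through $7$ is $\Omega_4^{spin}=\Z$, generated by $K3$. So for $n\le7$ this homotopy group is $H_{n-4}(X;\Z)$. Every integral homology class of degree at most $3$ is represented by a Spin manifold $N$, and its image is $N\times K3$. Thus (b) implies (c). Clearly (c) implies (a).

The argument also shows that $K3$ lies in $\mathcal K(pt)$ at level $0$. Since its signature is $-16$, the signature mod $3$ is not normal, as asserted in \S1.1.

From dimension $8$ on, (a) no longer implies (c). The map $\pi_4BSpin\to\pi_4B_2=\Z/24$ is onto, so $p_1/2$ mod $24$ is pulled back from $B_2$. Every characteristic number built from this class and the cohomology of $X$ is therefore normal, and so is computed by a finite gauge theory. For instance, $(p_1/2)^2$ mod $24$ is $1$ on $\mathbb HP^2$. No action on $X$ alone gives this invariant, because $R_8(pt)=0$.

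\subsection{Oriented Manifolds}

The spectrum $MSG$ is a sum of Eilenberg-MacLane spectra, by \cite{BLP} at the prime $2$ and by \cite{PT} at odd primes. So the Hurewicz map of $X_+\wedge MSG$ is injective. Claim 1.1(O) then takes the following form.

\noindent RESULT 6.2: The characters of $\Omega_n^{SO}(X)$ computed by Dijkgraaf-Witten sums are exactly the spherical characteristic numbers
$$\int_M(f,\beta_M)^*c,\qquad c\in H^n(X\times BSG;\R/\Z).$$

\subsection{Actions That Depend on the Tangent Bundle}

One may also let the fields and the action depend on the local geometry of $M$, through cocycles for its characteristic classes. To allow for this, take a finite gauge theory over $X\times BSO$ and evaluate it only on maps $(f,\tau_M)$, where $\tau_M$ classifies the stable tangent bundle.

\noindent RESULT 6.3: Claims 1.1(O) and 1.1(S) hold for these theories, if normal now means vanishing on the kernel of
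$$\Omega_n(X)\to\pi_n\bigl((X\times BSO)_+\wedge MB\bigr).$$

Replace $Y$ by $X\times BSO\times B$. Claim 1.2 and Result 4.1 are identities between partition functions, and they apply with $X\times BSO$ in place of $X$. Result 4.2 uses only framed manifolds, on which $\tau_M$ is constant, and Result 4.3 follows from it as before.

In Chapter 5, the auxiliary theories and the coverings are pulled back from $X$, which has the same fundamental group as the new $Y$. Characters normal in the old sense are normal in the new sense. In \S5.4, a framing of $N_i$ also gives a homotopy from $\tau_M$ to $\tau_P\circ\mathrm{pr}$. So the proofs apply without further change.

At level $1$, products with the Lie framed torus still lie in the kernel, so the first example of \S6.1 remains out of reach. At level $0$, the map $\beta_M$ factors through $\tau_M$. The argument of \S6.2 then shows that the computed characters are exactly the ordinary characteristic numbers given by $H^n(X\times BSO;\R/\Z)$.

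For example, $\Omega_5^{SO}(B\Z/3)$ has a character of order $9$, studied as a topological phase in \cite{STZ}. The $3$-primary part of $H_5(B\Z/3\times BSO;\Z)$ is $\Z/3\oplus\Z/3$. So this character is not the partition function of any Dijkgraaf-Witten theory, whatever finite fields and tangential couplings are allowed.

\end{document}
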